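\documentclass[12pt]{amsart}
\title[Values of stable conjugation-invariant word norms]{The stable conjugation-invariant word norm takes every efficiently computable value in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{examples}[subsection]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\lb}{\mathord{\lhd}}
\newcommand{\rb}{\mathord{\rhd}}
\newcommand{\ta}{\mathsf a}
\newcommand{\te}{\mathsf e}
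\newcommand{\ts}{\mathsf s}
\newcommand{\tz}{\mathsf z}

\begin{document}
\begin{abstract}
We prove that every efficiently computable positive real number, for instance $\sqrt2$ or $\pi$, is the stable conjugation-invariant word norm of an element of the free group of rank two with respect to some finite generating set. The same holds in every finitely generated acylindrically hyperbolic group. Conversely, every value taken in a free group is computable in exponential time, although its rationality is undecidable.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be a group normally generated by a finite set $S$. The \textit{conjugation-invariant word norm} $\|g\|_S$ is the least $\ell$ such that $g$ is a product of $\ell$ conjugates of elements of $S^{\pm1}$. Familiar instances are the cancellation norm on a free group and the reflection length on a Coxeter group \cite{bgkm}. By subadditivity there is a \textit{stable norm}
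$$\tau_S(g)=\lim_{k\to\infty}\frac{\|g^k\|_S}{k}=\inf_{k\geq1}\frac{\|g^k\|_S}{k}.$$
This paper is about the real numbers which arise in this way.

Several stable lengths are known to be rational in the presence of negative curvature. The stable ordinary word length in a hyperbolic group is rational for every finite generating set \cite{gromov,delzant}. So are the stable commutator length in free groups \cite{calegari} and the stable torsion length in free products of finite groups \cite{averychen}. Jaspars \cite{jaspars} proved that $\tau_S$ is rational when $S$ is a basis of a free group or the standard generating set of a virtually free Coxeter group, as a first case of the rationality question for finitely presented groups. The question for reflection length in general is posed in \cite{flm}.

In the other direction, Zhuang \cite{zhuang} found transcendental stable commutator lengths in finitely presented groups, and Heuer \cite{heuer} realised every non-negative right-computable number in a recursively presented group. Both results use specially chosen groups. We show that for $\tau_S$ the free group of rank two already suffices, and that essentially any number which one can calculate in practice occurs.

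\begin{defn}\label{D:efficient}
A real number $\alpha$ is \textit{efficiently computable} if there are $0<\theta<1$ and a deterministic Turing machine which, given $m$, finds an integer $p$ with $|\alpha-p/2^m|\leq 2^{-m}$ in space $O(m)$ and time $O(2^{\theta m})$.
\end{defn}

\begin{theorem}\label{T:main}
Let $G$ be a free group of finite rank at least two or, more generally, a finitely generated group with an acylindrically hyperbolic quotient. For every efficiently computable $\alpha>0$ there are a finite generating set $S$ of $G$ and an element $g\in G$ such that $\tau_S(g)=\alpha$.
\end{theorem}

A restriction of this kind on $\alpha$ is unavoidable.

\begin{theorem}\label{T:converse}
Let $F$ be a free group of finite rank, normally generated by a finite set $S$, and let $g\in F$. Then
$$\|g^k\|_S=k\,\tau_S(g)+O(\log^2k),$$
and $\tau_S(g)$ can be computed to within $2^{-m}$ in time $2^{O(m)}$.
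\end{theorem}

\begin{cor}\label{C:main}
\mbox{}
\begin{enumerate}
\item A hyperbolic group has $\tau_S(g)\in\B Q$ for all finite generating sets $S$ and all elements $g$ if and only if it is virtually cyclic.
\item No algorithm decides, given a finite generating set $S$ of the free group $F_2$ and an element $g\in F_2$, whether $\tau_S(g)$ is rational.
\end{enumerate}
\end{cor}

\begin{examples}
\mbox{}
\begin{enumerate}
\item Real algebraic numbers are efficiently computable by bisection, and $e$, $\pi$ and $\log2$ by summing standard series with $O(m)$ digits. Thus there are $S\subseteq F_2$ and $g\in F_2$ with $\|g^k\|_S=\pi k+O(\log^2k)$.
\item Theorem \ref{T:main} applies to non-elementary hyperbolic groups, to non-abelian right-angled Artin groups, to mapping class groups of closed surfaces of genus at least two, and to $\operatorname{Out}(F_n)$ for $n\geq2$; see \cite{osin}. In particular it applies to every group covered by \cite{jaspars} which is not virtually cyclic.
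\end{enumerate}
\end{examples}

\begin{remark}
The two theorems place the set of values in $F_2$ between two exponential time classes, and we do not determine it exactly. The set $S$ in Theorem \ref{T:main} depends on $\alpha$, so the theorem makes no claim about reflection length.
\end{remark}

Here is the idea of the proof. Choose integers $\beta(q)$ within $1$ of $\alpha q$. A rewriting system repeatedly splits a number $q$ as $q'+q''$ at the bounded cost $\beta(q)-\beta(q')-\beta(q'')$, which it calculates (Section \ref{S:rewriting}). Euler's formula shows that a planar diagram gains only a bounded amount each time it breaks the rules (Section \ref{S:defects}). The main difficulty is that in a free group the steps of the calculation also contribute to the norm. We therefore refund each step with an auxiliary letter, and carry these letters to the boundary through a diagram of logarithmic diameter (Section \ref{S:realisation}). This realises $\alpha$ in some free group, which we then embed isometrically in $G$ (Section \ref{S:embeddings}).

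Several ingredients have precedents. Machines are simulated in van Kampen diagrams by Sapir, Birget and Rips \cite{sbr}, and a real number is verified scale by scale in the tilings of Hochman and Meyerovitch \cite{hm}. Lemma \ref{L:acyclic} is a directed form of Adian's cycle-free condition; see \cite{remmers}. Section \ref{S:embeddings} combines the separating cosets of Hull and Osin \cite{hullosin} with an induction in the style of Olshanskii \cite{olshanskii}. Section \ref{S:values} uses the standard logarithmic radius bound for diagrams with a linear isoperimetric inequality (see \cite{riley}), and dynamic programming in the spirit of \cite{bgkm,ivanov}.

\section{Weighted norms and pictures}\label{S:pictures}

\begin{defn}[Compare \cite{kedralibman}]
A \textit{weighted system} in a free group $F$ of finite rank is a finite family $R$ which normally generates $F$, with a positive integer weight attached to each member. Let $\|g\|_R$ be the least total weight of an expression of $g$ as a product of conjugates of members of $R$ and their inverses, and let $\tau_R$ be its stabilisation.
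\end{defn}

\begin{lemma}\label{L:weights}
For every weighted system $R$ in $F$ there are a free group $F'\supseteq F$ of finite rank and a finite normal generating set $T$ of $F'$ such that $\|g\|_T=\|g\|_R$ for all $g\in F$.
\end{lemma}

\begin{proof}
For each $r\in R$, of weight $W$ say, adjoin free generators $y_1,\hdots,y_{W-1}$, and write $y_0=r$ and $y_W=1$. Put the $W$ elements $y_{j-1}y_j^{-1}$ into $T$. Their product is $r$, so $\|g\|_T\leq\|g\|_R$.

Conversely, take an expression of $g$ of length $\|g\|_T$. For each $r$ choose the $j$ for which $(y_{j-1}y_j^{-1})^{\pm1}$ is used least often. Retract $F'$ to $F$ by sending $y_i$ to $r$ for $i<j$ and to $1$ for $i\geq j$. The chosen element goes to $r$ and the other $W-1$ go to $1$. We obtain an expression of $g$ of weight at most $\|g\|_T$.
\end{proof}

\begin{defn}
A \textit{picture} over an alphabet is a finite graph in the sphere, not necessarily connected, whose edges are oriented and labelled by letters. The edges are called \textit{wires}. The \textit{word} of a vertex is the cyclic word read anticlockwise around it, where a wire labelled $y$ contributes $y$ if it is outgoing and $y^{-1}$ if it is incoming.
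\end{defn}

We use van Kampen's lemma \cite[Chapter V]{ls} in its dual form. Non-empty words $w_1,\hdots,w_k$, not necessarily reduced, are the words of the vertices of a picture if and only if some product of conjugates of $w_1,\hdots,w_k$ is trivial in the free group.

A \textit{face} is a component of the complement of the graph. A \textit{corner} is the sector between two consecutive ends of wires at a vertex. It is a \textit{split} if both are outgoing, a \textit{merge} if both are incoming, and a \textit{side corner} otherwise. A \textit{walk} is a boundary component of a regular neighbourhood of the graph. Each corner lies on one walk, and along a walk the splits and merges alternate.

\section{A rewriting system}\label{S:rewriting}

In Sections \ref{S:rewriting}--\ref{S:realisation} we fix $\alpha>0$ and $\theta$ as in Definition \ref{D:efficient}. For an integer $q\geq1$, run the machine with $m=\lceil\log_2q\rceil+1$ and round $pq/2^m$ to the nearest integer $\beta(q)$. Then
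$$|\beta(q)-\alpha q|\leq1,\qquad|\beta(q'+q'')-\beta(q')-\beta(q'')|\leq3.$$
Write $\bar q$ for the binary expansion of $q$ followed by an end marker. Using further letters $\sigma$, $\circ$ and $*_\delta$, where $\delta\in\{-3,\hdots,3\}$, define the \textit{start words} and \textit{fork words}
$$[q]=\sigma\,\bar q,\qquad[q',\delta,q'']=\circ\;\overline{q'}\,*_\delta\,\overline{q''}\qquad(q,q',q''\geq1).$$

\begin{lemma}\label{L:machine}
There are a finite alphabet $Y$, a constant $c$, and a one-step rewriting relation $\vdash$ on $Y^*$ given by finitely many replacements of a non-empty word by a non-empty word, with the following properties.
\begin{enumerate}
\item $[q]\vdash^*[q',\delta,q'']$ if and only if $q=q'+q''$ and $\delta=\beta(q)-\beta(q')-\beta(q'')$.
\item In that case there is a derivation of length $O(q^\theta\log^cq)$ through words of length $O(\log q)$.
\item If $u\vdash v$, then $v$ is not a start word.
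\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-deterministic one-tape machine with initial state $\sigma$, never re-entered. It marks the left end of the tape with $\circ$, guesses $q'$ with $1\leq q'<q$, and computes $q''=q-q'$ and $\delta$. It then erases its work, leaving $\circ\,\overline{q'}\,\overline{q''}$, and halts between the two numbers in state $*_\delta$. It needs space $O(\log q)$ and time $O(q^\theta\log^cq)$, since passing to one tape multiplies the time by at most a constant times the space. Encode configurations as words, with the state inserted at the position of the head, and encode instructions as replacements \cite{post}. Every right-hand side contains a state other than $\sigma$, which gives (3).
\end{proof}

\begin{lemma}\label{L:potential}
There is a function $f\colon Y^*\to[-5,5]$ such that $f([q])=\beta(q)-\alpha q$, such that $f(u)\leq f(v)$ whenever $u\vdash v$, and such that
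$$f([q',\delta,q''])\leq\delta+f([q'])+f([q'']).$$
\end{lemma}

\begin{proof}
Define $f$ on start words as stated. For any other word $u$, let $f(u)$ be the minimum of $5$ and of the numbers $\delta+f([q'])+f([q''])$ with $u\vdash^*[q',\delta,q'']$. Only the inequality for $u\vdash v$ needs checking. Here $v$ is not a start word, and whatever is derivable from $v$ is derivable from $u$. This suffices unless $u=[q]$. In that case each of the numbers above equals $f([q])$, by Lemma \ref{L:machine}(1).
\end{proof}

Introduce new letters $\lb,\rb,\te,\ts,\ta$. A \textit{block} is a word $\lb u\rb$ with $u\in Y^*$. We process blocks from left to right with a finite transducer. Its set of states is $Q$, and its \textit{transitions} are rules $pu\to vp'$ with $p,p'\in Q$. It has three disjoint parts.
\begin{itemize}
\item The first has an initial state $p_0$ and a final state $p_1$. Its transitions are $p_iy\to yp_i$ for $y\in Y$, and $p_0u\to vp_1$ for each replacement $u\to v$ defining $\vdash$.
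\item The second is a finite automaton accepting the regular language of fork words. It reads one letter at a time and copies it, except that it writes $\sigma$ for $\circ$ and $\rb\te\lb\sigma$ for $*_\delta$. The transitions of the last kind are the \textit{forks}. We choose the automaton so that no path of transitions contains two forks.
\item The third has a single state $p_*$, neither initial nor final, and the transitions $p_*y\to yp_*$ for $y\in Y$.
\end{itemize}

\begin{defn}\label{D:rules}
Let $L$ be a power of $2$, and let $\C A=Y\sqcup Q\sqcup\{\lb,\rb,\te,\ts,\ta\}$. The \textit{rules} on $\C A$ are:
\begin{enumerate}[label=(R\arabic*)]
\item the transitions;
\item $\lb\to\te\lb p$ for initial states $p$, and $p\rb\to\rb\te$ for final states $p$;
\item $\ts\lb\to\lb p_*$, \quad $p_*\rb\to\rb\ts$, \quad $\ts\te\to\te\ts$ \quad and \quad $\ts\te\te\to\te\ts$;
\item the \textit{leaf rule} $\te\lb[L]\rb\to\ta^L$.
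\end{enumerate}
The \textit{cost} $\omega$ of a rule is $\delta$ for a fork reading $*_\delta$, is $\beta(L)-\alpha L$ for the leaf rule, and is $0$ otherwise.
\end{defn}

Only the leaf rule depends on $L$. The purpose of the letter $\te$ is to make the next lemma true. The letter $\ts$ is there to clear the copies of $\te$ away quickly.

\begin{lemma}\label{L:acyclic}
Draw an arrow from the first letter of $\ell$ to the first letter of $r$ for each rule $\ell\to r$. The resulting graph has no directed cycle. The same holds with last letters in place of first letters.
\end{lemma}

\begin{proof}
For first letters, the arrows go from $Q$ to $Y\cup\{\rb\}$, or forwards in the list $\ts,\lb,\te,\ta$. For last letters, they go from $Y\cup\{\lb\}$ to $Q$, or forwards in the list $\rb,\te,\ts,\ta$.
\end{proof}

\section{Pictures with defects}\label{S:defects}

In a picture over $\C A$, a \textit{cell} is a vertex with word $r\ell^{-1}$ for a rule $\ell\to r$. We draw its \textit{inputs} $\ell$ above it and its \textit{outputs} $r$ below it, both from left to right. It has exactly two side corners. A \textit{sink} is a vertex whose word is a negative power of $\ta$, and a \textit{defect} is a sink or a univalent vertex. Defects have no side corners.

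\begin{prop}\label{P:lower}
If a picture consists of cells and $d$ defects, then the total cost of its cells is at least $-53d$.
\end{prop}

Fix such a picture. Call a split \textit{irregular} if its walk contains more than one merge.

\begin{lemma}\label{L:euler}
There are at most $2d$ irregular splits.
\end{lemma}

\begin{proof}
A walk having only side corners follows a directed cycle of wires, always on the same side. It therefore passes through each cell on its way from first input to first output, or through each from last input to last output. Lemma \ref{L:acyclic} excludes this. So every walk has $j$ splits and $j$ merges for some $j\geq1$.

Let there be $V$ vertices, $E$ wires and $W$ walks. There are $2E$ corners, of which $2(V-d)$ are side corners, so $\sum j=E-V+d$. By Euler's formula, $V-E+W$ is twice the number of components. Hence $\sum(j-1)\leq d$, and the sum of $j$ over the walks with $j\geq2$ is at most $2d$.
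\end{proof}

The wires labelled by states form disjoint directed paths and cycles, which we call \textit{rows}. A row is \textit{complete} if it is a path with cells at both ends. A leaf cell also counts as a complete row. Ignoring the letters $\te$, $\ts$ and $\ta$, a complete row reads one block $\lb u\rb$ and writes at most two blocks. There are four possibilities: it writes $\lb u\rb$ again; it writes $\lb v\rb$ with $u\vdash v$; it reads $u=[q',\delta,q'']$ and writes $\lb[q']\rb$ and $\lb[q'']\rb$; or it reads $u=[L]$ and writes no block. In each case Lemma \ref{L:potential} gives
\begin{equation}\label{E:row}
\text{cost of the row}\;\geq\;f(u)-\sum_{\lb v\rb\text{ written}}f(v).
\end{equation}

Call a wire labelled $\lb$ \textit{good} if it is written by a complete row, is read by a complete row, and begins the same block in both.

\begin{lemma}\label{L:good}
All but at most $5d$ of the wires labelled $\lb$ are good.
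\end{lemma}

\begin{proof}
A cyclic row contains no fork, so it meets no wire labelled $\lb$. Any other incomplete row ends at a defect and meets at most three such wires. Hence all but $3d$ of these wires join two complete rows.

Let $x_0$ be one which does, written by $\rho'$ and read by $\rho$. Let $x_0,\hdots,x_m$ be the wires of the block which it begins in $\rho'$. For $i<m$ there is a split immediately to the right of $x_i$ at its upper end. By Lemma \ref{L:euler}, it suffices to prove that $x_0$ is good if none of these splits is irregular.

Suppose inductively that $\rho$ reads $x_0,\hdots,x_i$ in succession, where $i<m$. Let $x'$ be the next wire of the block read by $\rho$. Follow the walk from the split down the right side of $x_i$. Either at once, or after a side corner and a state wire of $\rho$, it reaches the merge immediately to the left of $x'$.

Now follow the walk from the split in the other direction. Either at once, or after a state wire of $\rho'$ and a side corner, it runs down the left side of $x_{i+1}$. The label of $x_{i+1}$ lies in $Y\cup\{\rb\}$, and no left-hand side of a rule begins with such a letter. So the corner reached at the lower end of $x_{i+1}$ is a merge. The walk has only one merge, and therefore $x_{i+1}=x'$.
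\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Sum \eqref{E:row} over the complete rows. The two terms belonging to a good wire cancel, and any other wire labelled $\lb$ contributes at least $-10$. So the complete rows cost at least $-50d$ in total. The remaining cells of non-zero cost are forks on incomplete rows. There are at most $d$ of them, each of cost at least $-3$.
\end{proof}

\section{Realisation in a weighted free group}\label{S:realisation}

The aim of this section is the following weighted form of Theorem \ref{T:main}.

\begin{theorem}\label{T:weighted}
There is a weighted system $R$ in the free group on $\C A\sqcup\{\tz\}$ such that $\tau_R(\ta)=\alpha$.
\end{theorem}

We first construct pictures in which the calculations occupy little room. Put $\eta=(1-\theta)/4$, and define
$$m_0=\log_2L,\qquad m_i=\lceil(1+\eta)m_{i-1}\rceil,\qquad n_i=2^{m_i},\qquad N_i=n_i/n_{i-1}.$$
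Then $2\leq N_i\leq2n_i^\eta$. Fix $I\geq1$, put $n=n_I$, and let
$$W_i=\big(\te\lb[n_i]\rb\big)^{n/n_i}\,\te\qquad(0\leq i\leq I).$$
Until the end of the section, implied constants are independent of $L$, $I$ and $i$. A \textit{gap} is a maximal run of letters $\te$.

\textit{Stage $i$} transforms $W_i$ into $W_{i-1}$. First, in each block $B$ of $W_i$, use Lemma \ref{L:machine} and a fork to pass from $[jn_{i-1}]$ to $[n_{i-1}]$ on the left and $[(j-1)n_{i-1}]$ on the right, for $j=N_i,\hdots,2$. This produces $N_i$ \textit{children} of $B$ and takes $O(n_i^{\theta+\eta}m_i^c)$ rows. Each row adds one $\te$ to the gap on either side. Hence, if $L$ is large, every gap now has length between $1$ and $2^{m_i}$.

Next perform $m_i$ \textit{sweeps}. A sweep inserts $\ts$ at the left end of the whole word, moves it to the right end by (R3) and the transitions of $p_*$, and deletes it. It leaves the blocks unchanged and halves the length of every gap, rounding up. The result is $W_{i-1}$.

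Starting from the empty word, insert the letters of $W_I$ and carry out stages $I,\hdots,1$. Apply the leaf rule to every block of $W_0$, and delete the last $\te$. The result is $\ta^n$. Record this derivation as a picture $\Pi$, with a cell for each application of a rule, a univalent vertex for each insertion or deletion, and a sink receiving $\ta^n$. There are $O(\log n)$ univalent vertices. The costs of the cells telescope to
\begin{equation}\label{E:cost}
\Big(\beta(n)-\frac nL\beta(L)\Big)+\frac nL\big(\beta(L)-\alpha L\big)=\beta(n)-\alpha n\leq1.
\end{equation}

The \textit{distance} between two faces of $\Pi$ is the least number of wires crossed in passing from one to the other, without crossing a wire labelled $\ta$. The \textit{outlet} of a leaf cell is the face to the left of its input $\te$. Assign each wire created in stage $i$ to a block $B$ of $W_i$, in such a way that it was created in $B$, in a block derived from $B$, or in an adjacent gap. The letters of $W_I$ are counted in stage $I$. Every wire not labelled $\ta$ is assigned in this way.

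\begin{lemma}\label{L:distance}
There is a constant $A$, independent of $L$ and $I$, such that the following hold for every block $B$ of $W_i$ with $i\geq1$.
\begin{enumerate}
\item The number of wires assigned to $B$ is $O(n_i^{1-2\eta})$.
\item Every face bordering one of them is within distance $Am_i$ of the outlet of each of the $n_i/L$ leaf cells descending from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each row has $O(m_i)$ wires. The sweeps together create $O(m_i^2)$ wires in each child, and $O(l+m_i)$ wires in a gap of length $l$. The total is $O(n_i^{\theta+\eta}m_i^{c+2})$, and $\theta+\eta=1-3\eta$. This proves (1).

A position between two letters, or at an end, of a word of the derivation determines a face. Neighbouring positions are at distance at most $1$. A position which is not strictly inside the rewritten subword persists, as the same face, in the next word.

Each gap of stage $i$ becomes a single letter $\te$ in $W_{i-1}$. Call the face to the left of that letter the \textit{foot} of the gap. Positions in the gap, including its two ends, persist until the sweeps begin. From a position in the gap before a sweep we reach one in the gap after it by crossing at most one $\te$ and one $\ts$. So every position in a gap during stage $i$ is within $O(m_i)$ of its foot. All blocks in this stage have length $O(m_i)$, so every position inside a block is within $O(m_i)$ of a neighbouring gap.

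Now consider the gaps adjacent to the children of $B$. The gap to the left of $B$ is initially separated from the gap to the right of $B$ by a single block. The same is true of each new gap just after the row which creates it. Hence the feet of all these gaps are within $O(m_i)$ of each other. Among them is the face to the left of $\te B'$ in $W_{i-1}$, for each child $B'$. If $i=1$ this face is an outlet. Otherwise it is a position in a gap adjacent to $B'$ in stage $i-1$, and we repeat the argument. The total distance is $O(m_i+\hdots+m_1)=O(m_i)$.
\end{proof}

We now fix the constants. Let $D$ be the largest value of $|\ell|+|r|$ over the rules $\ell\to r$ other than the leaf rule. Choose positive integers $\kappa$ and $\lambda$, independent of $L$, with
$$\kappa\geq53D+\alpha+3,\qquad(1+1/\lambda)^A\leq2^\eta.$$

Consider the following flow in $\Pi$. Every wire not labelled $\ta$ supplies $\lambda+2$ units on each of its two sides. If the wire is assigned to $B$, these units are divided equally among the leaf cells descending from $B$, and sent to their outlets along shortest routes. Whenever an amount crosses a wire it is multiplied by $1+1/\lambda$. Each leaf cell descends from one block of each $W_i$, and $n_i\geq2^iL$. By Lemma \ref{L:distance}, it therefore receives
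$$\sum_{i=1}^IO\Big(n_i^{1-2\eta}\cdot\frac L{n_i}\cdot n_i^{\eta}\Big)=O(L^{1-\eta})$$
units. Let $C=O(L^{1-\eta})$ be a positive integer which bounds this amount for all $I$. Since $\alpha>0$ and the word $[L]$ has length $O(\log L)$, we can fix $L$ so large that
\begin{equation}\label{E:L}
\alpha L-1-C\kappa\geq53\big(|[L]|+4\big).
\end{equation}

\begin{defn}
The weighted system $R$ consists of:
\begin{enumerate}[label=(W\arabic*)]
\item $r\tz\ell^{-1}$, of weight $\kappa+\omega$, for each rule $\ell\to r$ of cost $\omega$ other than the leaf rule;
\item $\ta^L\big(\tz^C\te\lb[L]\rb\big)^{-1}$, of weight $\beta(L)-C\kappa$;
\item $\tz$, and the \textit{crossings} $y\tz^{\lambda+1}y^{-1}\tz^{-\lambda}$ and $y\tz^{-\lambda}y^{-1}\tz^{\lambda+1}$ for $y\in\C A$, all of weight $\kappa$;
\item the letters of $\C A$, of weight $\kappa$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{T:weighted}]
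Let $\chi$ be the homomorphism to $\B R$ which sends $\ta$ to $\alpha$, $\tz$ to $\kappa$, and the other letters to $0$. The \textit{excess} of a member of $R$, or of its inverse, is its weight minus its image under $\chi$. The weight of any expression of $\ta^k$ is $\alpha k$ plus its total excess. Members of types (W1) and (W2) have excess equal to the cost of the corresponding rule, and members of type (W3) have excess $0$.

For the lower bound, take an expression of $\ta^k$ and set $\tz=1$. The factors of type (W3) and their inverses, all of non-negative excess, become trivial. We obtain a picture with a sink $\ta^{-k}$, cells, inverses of cells, and univalent vertices. Break up each inverse of a cell into defects, as follows.
\begin{itemize}
\item An inverse of type (W1) becomes at most $D$ univalent vertices. Its excess is at least $2\kappa-3\geq53D$.
\item An inverse of type (W2) becomes one sink and $|[L]|+3$ univalent vertices. Its excess is $\beta(L)+\alpha L-2C\kappa$, which is at least $53(|[L]|+4)$ by \eqref{E:L}.
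\end{itemize}
A factor of type (W4), or its inverse, is already a defect and has excess at least $\kappa-\alpha\geq53$. So if there are $d$ defects altogether, the total excess is at least the cost of the cells plus $53(d-1)$. Proposition \ref{P:lower} gives
$$\|\ta^k\|_R\geq\alpha k-53.$$

For the upper bound, we turn $\Pi$ into a picture over $R$. Replace each cell by the corresponding member of type (W1) or (W2). The former has a loose outgoing $\tz$-wire beside its last output. The latter has $C$ loose incoming $\tz$-wires in its outlet. Suppose that a total of $\lambda\mu$ units of the flow enters a wire from one side, so that $(\lambda+1)\mu$ units leave on the other. Insert $\lceil\mu\rceil$ crossings on this wire, each with $\lambda$ incoming $\tz$-wires on the first side and $\lambda+1$ outgoing ones on the second. Do this for all wires and both directions.

Consider a face. The number of loose outgoing wires in it is at most the flow arriving across its boundary, plus $\lambda+2$ for each side of a wire not labelled $\ta$ which borders it. Indeed, each such side accounts for at most one wire from a vertex of type (W1), and at most $\lambda+1$ from rounding. This bound is the inflow plus the supply. It thus equals the outflow plus the amount delivered to leaf cells in the face, which is at most the number of loose incoming wires.

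Add vertices with word $\tz$ to the face until the two numbers agree. The loose wires can then be joined in pairs by disjoint arcs in the face. The result is a picture over $R$ together with the sink $\ta^{-n}$, and so an expression of $\ta^n$. By \eqref{E:cost}, its excess is at most $1$ plus $\kappa$ times the number of univalent vertices of $\Pi$. Hence
$$\|\ta^n\|_R\leq\alpha n+O(\log n)$$
for $n=n_I$, and we let $I\to\infty$.
\end{proof}

\section{Isometric embeddings}\label{S:embeddings}

\begin{theorem}\label{T:embedding}
Let $G$ be a finitely generated group with an acylindrically hyperbolic quotient. Let $T$ be a finite normal generating set of a free group $F$ of finite rank. Then there are a finite generating set $S$ of $G$ and a homomorphism $\phi\colon F\to G$ such that $\|\phi(u)\|_S=\|u\|_T$ for all $u\in F$.
\end{theorem}

An acylindrically hyperbolic group has a maximal finite normal subgroup, and the quotient by this subgroup is again acylindrically hyperbolic \cite[Theorem 6.14]{dgo}, \cite[Lemma 3.9]{mo}. Until the proof of the theorem, assume that $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. Then $G$ has a hyperbolically embedded infinite cyclic subgroup $H=\langle h\rangle\neq G$ \cite[Theorem 1.2]{osin}, \cite[Theorem 6.14]{dgo}.

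We use only the following consequence \cite[Definition 2.1 and Lemma 2.4]{hullosin}. There is a set $Z\subseteq G$ such that $Z\cup H$ generates $G$ and the Cayley graph on $Z\sqcup(H\setminus\{1\})$ satisfies (P) below. Here an \textit{$H$-edge} is an edge labelled by an element $h^j$ of the second set. It lies in a left coset of $H$, and $j$ is its \textit{exponent}.
\begin{enumerate}
\item[(P)] For each $r$ there is an integer $B_r\geq1$ with this property. If a closed path made of at most $r$ geodesics has exactly one $H$-edge in some coset, then the exponent of that edge is at most $B_r$ in absolute value.
\end{enumerate}
We take $B_r$ to be non-decreasing in $r$.

A geodesic from $g_0$ has at most one $H$-edge in a coset $c$, and reaches it after exactly $d(g_0,c)$ steps. Let $E(g_0,g_1;c)$ be the set of oriented $H$-edges in $c$ which lie on geodesics from $g_0$ to $g_1$. Call $c$ a \textit{mark} of $(g_0,g_1)$ if one of these has exponent greater than $B_3$ in absolute value. By (P), every path from $g_0$ to $g_1$ made of at most two geodesics then has an $H$-edge in $c$. So there are finitely many marks, and all geodesics from $g_0$ to $g_1$ meet them in the same order.

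Given $g_0,g_1,g_2\in G$, draw a triangle with the marks placed in order along its sides. Join a common mark $c$ of $(g_0,g_1)$ and $(g_0,g_2)$ by an arc \textit{at $g_0$} if $E(g_0,g_1;c)=E(g_0,g_2;c)$. Do the same at the other two vertices.

\begin{lemma}[Compare {\cite[Lemma 3.9]{hullosin}}]\label{L:triangle}
The arcs can be drawn disjointly, and on each side at most two marks lie on no arc.
\end{lemma}

\begin{proof}
Let $c_1,\hdots,c_r$ be the marks of $(g_0,g_1)$ in order. Let $i$ be the largest index such that every geodesic from $g_0$ to $g_2$ has an $H$-edge in $c_i$, or $0$ if there is none. The initial segments preceding the edge in $c_i$ all have the same length, so they can be exchanged between geodesics to $g_1$ and geodesics to $g_2$. Hence $c_j$ lies on an arc at $g_0$ for $j<i$. If $i<r$, some geodesic from $g_0$ to $g_2$ has no $H$-edge in $c_{i+1}$, so every geodesic from $g_2$ to $g_1$ has one. The same argument puts $c_j$ on an arc at $g_1$ for $j>i+1$.

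Arcs at the same vertex are nested, by distance from that vertex. Suppose that $c_j$ is on an arc at $g_1$ and $c_k$ is on an arc at $g_0$, where $j\leq k$. On a geodesic from $g_0$ to $g_1$, let $u$ be the start of the edge in $c_j$ and $v$ the end of the edge in $c_k$. The edge in $c_k$ lies on a geodesic from $g_0$ to $g_2$, so $d(u,g_2)=d(u,v)+d(v,g_2)$. The edge in $c_j$ lies on a geodesic from $g_2$ to $g_1$, so $d(v,g_2)=d(u,v)+d(u,g_2)$. This is impossible, since $u\neq v$.
\end{proof}

Fix a basis $X$ of $F$, a finite generating set $S_0$ of $G$, an element $t\in Z\setminus H$, and an integer $N>18$. Fix a geodesic from $1$ to each element of $S_0$, and let $M$ bound the absolute values of the exponents on these geodesics. Put $B=B_r$, where $r\geq2N+2$ exceeds their lengths. Choose distinct multiples $e_{y,j}>M+5B$ of $5B$, for $y\in X$ and $1\leq j\leq N$, and define
$$\phi(y)=t\,h^{e_{y,1}}\,t\,h^{e_{y,2}}\hdots t\,h^{e_{y,N}}\,t.$$

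\begin{lemma}\label{L:marks}
The pair $(1,\phi(y))$ has distinct marks $c_{y,1},\hdots,c_{y,N}$ such that $E(1,\phi(y);c_{y,j})$ is finite and its exponents are within $2B$ of $e_{y,j}$. For its other marks, and for the marks of $(1,s)$ with $s\in S_0$, all exponents are at most $M+2B$ in absolute value.
\end{lemma}

\begin{proof}
Let $\gamma$ be the path of $2N+1$ edges which spells $\phi(y)$, and let $c_{y,j}$ be the coset of its $j$th $H$-edge. Suppose that $c_{y,j}=c_{y,j'}$ with $j'-j>0$ minimal. Since $t\notin H$, we have $j'>j+1$. Closing up the part of $\gamma$ between these two edges inside their coset, we contradict (P) for the edge in $c_{y,j+1}$. So the cosets are distinct.

Let $\gamma'$ be any geodesic with the same ends as $\gamma$. By (P), it has an $H$-edge in each $c_{y,j}$, and its other $H$-edges have exponents at most $B$ in absolute value. The starting points of the edges of $\gamma$ and $\gamma'$ in $c_{y,j}$ differ by $h^i$ with $|i|\leq B$. To see this, join them by an $H$-edge, if they are distinct, and apply (P) to the loop which this forms with the initial segments. The same holds for the endpoints. This proves the claims about $\phi(y)$. For $s\in S_0$, argue in the same way with the fixed geodesic in place of $\gamma$.
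\end{proof}

\begin{prop}\label{P:spheres}
Let $w_1,\hdots,w_k$ be words in $X^{\pm1}$. Suppose that a product of conjugates of $\phi(w_1),\hdots,\phi(w_k)$ and of $m$ elements of $S_0^{\pm1}$ is trivial in $G$. Then a product of conjugates of $w_1,\hdots,w_k$ and of at most $18m/(N-18)$ letters of $X^{\pm1}$ is trivial in $F$.
\end{prop}

\begin{proof}
We use induction on $P=\sum|w_i|$. The case $P=0$ is trivial, and we may discard empty words. Write the given product around a polygon. Use one side, called a \textit{port}, for each letter of each $w_i$, one side for each of the $m$ elements, and two sides for each conjugator. There are at most $3(P+m)$ sides. Cone the polygon off from an interior point, and glue the two sides of each conjugator together. This gives a sphere with $k+m$ holes, divided into at most $3(P+m)$ triangles. Its oriented edges are labelled by elements of $G$, with trivial product around each triangle.

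The vertices of each triangle lift to elements of $G$, uniquely up to left translation. Draw the marks and the arcs of Lemma \ref{L:triangle} in each triangle. The arcs fit together into disjoint simple curves, with at most $18(P+m)$ loose ends. Consider the curves which start at the $NP$ marks $c_{y,j}$ on the ports. If all of them stop at loose ends, then $NP\leq18(P+m)$, so $P\leq18m/(N-18)$. We may then cancel the letters of the $w_i$ one at a time.

Otherwise one of these curves, starting at $c_{y,j}$, returns to the boundary. Lift the triangles along it consecutively to $G$. Orient the edges which it crosses consistently, so that the first is $(g,g\phi(y))$. By the definition of the arcs, all these edges share a mark with the same set $gE$, where $E=E(1,\phi(y);c_{y,j})$. Comparing exponents by Lemma \ref{L:marks}, we see that the last edge is a port $(g',g'\phi(y))$ and that the curve ends at its $j$th mark $g'c_{y,j}$. In particular, the two ports are different edges of the surface. The boundary orientation reads one as $y$ and the other as $y^{-1}$.

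Moreover $gE=g'E$. As $E$ is finite and non-empty, $g^{-1}g'$ has finite order. It also preserves $c_{y,j}$, so it lies in a conjugate of $H$. Hence $g=g'$.

Remove a band along the curve whose ends are the two ports. Since $g=g'$, the two long sides of the band have trivial labels. If the ports were on different boundary components, with cyclic words $uy$ and $y^{-1}v$, we obtain one sphere with holes in which these two words are replaced by $uv$. If they were on the same component, with word $uyvy^{-1}$, we obtain two spheres with holes, one containing $u$ and the other $v$. These two share out the remaining holes. In both cases $P$ has decreased and the total value of $m$ is unchanged. Apply the induction hypothesis to each sphere. The result follows, because $uv=(uy)(y^{-1}v)$ in the first case, and $uyvy^{-1}$ is the product of $u$ and a conjugate of $v$ in the second.
\end{proof}

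\begin{proof}[Proof of Theorem \ref{T:embedding}]
Let $\bar G$ be an acylindrically hyperbolic quotient of $G$ with no non-trivial finite normal subgroup, and let $S_0$ be a finite generating set of $G$. Choose $N$ so that $18\|y\|_T\leq N-18$ for all $y\in X$. Apply the construction above to $\bar G$ and the image of $S_0$, and lift the resulting homomorphism to $\phi\colon F\to G$. Put $S=S_0\cup\phi(T)$, so that $\|\phi(u)\|_S\leq\|u\|_T$.

Conversely, let $\phi(u)$ be a product of $k$ conjugates of elements of $\phi(T)^{\pm1}$ and $m$ conjugates of elements of $S_0^{\pm1}$. Project to $\bar G$ and apply Proposition \ref{P:spheres}. Then $u$ is a product of $k$ conjugates of elements of $T^{\pm1}$ and at most $18m/(N-18)$ conjugates of letters. Hence $\|u\|_T\leq k+m$.
\end{proof}

\section{The values of the stable norm}\label{S:values}

It remains to establish the restriction on the values and to assemble the proofs. Let $F$ be free on a finite set $X$ and normally generated by a finite set $S$. Let $\rho\geq4$ bound the lengths of the elements of $S$, and put $K=\max_{y\in X}\|y\|_S$. Implied constants may now depend on $S$.

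\begin{lemma}\label{L:chords}
Let $w$ be a word of length $n>\rho$.
\begin{enumerate}
\item Some cyclic permutation of $w$ has the form $w_1w_2$, where $|w_i|\geq n/\rho$ and $\|w_1\|_S+\|w_2\|_S\leq\|w\|_S+O(\log n)$.
\item $\|w\|_S$ can be computed in time polynomial in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a van Kampen diagram for $w$ over $\langle X\mid S\rangle$ with $\|w\|_S\leq Kn$ faces. Surround it by a collar of $n$ squares with labels $y\cdot1\cdot y^{-1}\cdot1$, so that the boundary is a simple cycle. By minimality, a simple cycle of length $l$ encloses at most $Kl$ of the original faces.

Let $a_j$ be the number of faces at distance $j$ from the unbounded face in the dual graph. Fix $j\geq1$. The faces at distance greater than $j$ are original faces. Each dual component of this set of faces has dually connected complement, so it is bounded by a simple cycle. That cycle consists of edges of faces at distance $j$. Hence $\sum_{i>j}a_i\leq K\rho\,a_j$, and these sums decay geometrically. It follows that every vertex is within $O(\log n)$ of the boundary. Choose a spanning forest $\Phi$ of shortest paths to the boundary, with one boundary vertex in each component.

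(1) The edges outside $\Phi$ are dual to a tree of valence at most $\rho$. Its vertices are the bounded faces, together with $n$ leaves corresponding to the boundary edges. Some edge of this tree has at least $n/\rho$ of these leaves on each side. The corresponding edge of the diagram extends through $\Phi$ to a path of length $O(\log n)$ with both ends on the boundary. Cutting along this path gives (1).

(2) Let $\Phi'$ be the spanning tree formed by $\Phi$ and all boundary edges but the last. For an oriented edge $\epsilon$, let $\gamma_\epsilon\in F$ be the label of the loop which goes from the base vertex through $\Phi'$ to $\epsilon$, along $\epsilon$, and back through $\Phi'$. For a suitable constant $C'$, all the $\gamma_\epsilon$ lie in
$$\C W=\{uxv^{-1}: u,v\text{ are prefixes of }w,\ |x|\leq C'\log n\}.$$
This set has polynomial size and does not depend on the diagram. The last boundary edge gives $w$, and the edges of $\Phi'$ give $1$. Around a bounded face, the product of the $\gamma_\epsilon$ is trivial for a square, and conjugate into $S^{\pm1}$ otherwise.

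Keep a table of upper bounds $U(\gamma)\geq\|\gamma\|_S$ for $\gamma\in\C W$, initially $0$ at the identity and $\infty$ elsewhere. In each round, examine all $\gamma,\gamma_1,\hdots,\gamma_r\in\C W$ with $0\leq r<\rho$. If $\gamma^{-1}\gamma_1\hdots\gamma_r$ is trivial, or conjugate into $S^{\pm1}$, lower $U(\gamma)$ to $\sum U(\gamma_i)$, or to $1+\sum U(\gamma_i)$ respectively, whenever this is an improvement. The edges outside $\Phi'$ are dual to a tree rooted at the unbounded face. By induction from its leaves, after $(K+1)n$ rounds $U(\gamma_\epsilon)$ is at most the number of original faces beyond $\epsilon$ in this tree. In particular $U(w)=\|w\|_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
We may assume that $g\neq1$. The function $\Delta(k)=\|g^k\|_S-k\tau_S(g)$ is non-negative, subadditive and $o(k)$. Apply Lemma \ref{L:chords}(1) to $g^k$. There are constants $C_0$ and $k_0\geq(2\rho)^4$ such that every $k\geq k_0$ can be written as $j+j'$, with $j,j'\geq k/2\rho$ and
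$$\Delta(j)+\Delta(j')\leq\Delta(k)+C_0\log k.$$
Put $\psi(k)=\Delta(k)-2C_0\log k$. Since $\log j+\log j'-\log k\geq\frac12\log k$, we have $\psi(k)\geq\psi(j)+\psi(j')$.

Let $M\geq k_0$. Repeated splitting divides any $k>M$ into at least $k/M$ parts lying in $[M/2\rho,M]$. If $\psi$ were positive at every integer of this interval, then $\psi(k)$ would grow linearly, which it does not. So $\Delta(j)\leq2C_0\log M$ for some $j$ in the interval, and
$$\Delta(M)\leq\Delta(M-j)+2C_0\log M.$$
After $O(\log M)$ iterations we obtain $\Delta(M)=O(\log^2M)$. Consequently $\|g^k\|_S/k$ is within $2^{-m}$ of $\tau_S(g)$ for an explicit $k=O(m^22^m)$. By Lemma \ref{L:chords}(2), it can be computed in time $2^{O(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:weighted} and Lemma \ref{L:weights} give a free group $F'$ of finite rank, a finite normal generating set $T$, and an element $\ta$ with $\tau_T(\ta)=\alpha$. Apply Theorem \ref{T:embedding} to $F'$ and $T$, and put $g=\phi(\ta)$. Then $\|g^k\|_S=\|\ta^k\|_T$ for all $k$, so $\tau_S(g)=\alpha$.
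\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(1) A hyperbolic group which is not virtually cyclic is acylindrically hyperbolic, so Theorem \ref{T:main} applies. An infinite virtually cyclic group maps with finite kernel onto the infinite dihedral group or onto $\B Z$. In the first case $\|\cdot\|_S$ is bounded, as it is on a finite group. In the second, if $\pi$ denotes the map, then $\tau_S(g)=|\pi(g)|/\max_{s\in S}|\pi(s)|$.

(2) Given a Turing machine, let $\alpha=1+2^{-j}\sqrt2$ if it halts on the empty input after exactly $j$ steps, and let $\alpha=1$ if it never halts. To approximate $\alpha$ to within $2^{-m}$, it suffices to simulate $m+3$ steps. This gives a program as in Definition \ref{D:efficient}, with $\theta=1/2$ and with known constants in its time and space bounds. All the constants in Sections \ref{S:rewriting}--\ref{S:realisation} come from explicit estimates in terms of these data, so $R$, and hence $T$, can be computed. In Section \ref{S:embeddings}, for $G$ free on $\{h,t\}$, we may take $Z=\{t\}$ and $B_r=1$, because no closed path has exactly one $H$-edge in a coset. Thus we can compute $S$ and $g$ with $\tau_S(g)=\alpha$. This number is rational if and only if the machine never halts.
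\end{proof}

\begin{thebibliography}{99}
\bibitem{averychen} C.~I. Avery and L.~Chen, \textit{Stable torsion length}, Int. Math. Res. Not. (2023).
\bibitem{bgkm} M.~Brandenbursky, \'S.~R. Gal, J.~K\k{e}dra and M.~Marcinkowski, \textit{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg. Math. J. \textbf{58} (2016), 153--176.
\bibitem{calegari} D.~Calegari, \textit{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. \textbf{22} (2009), 941--961.
\bibitem{dgo} F.~Dahmani, V.~Guirardel and D.~Osin, \textit{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).
\bibitem{delzant} T.~Delzant, \textit{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. \textbf{83} (1996), 661--682.
\bibitem{flm} F.~Fournier-Facio, M.~Lotz and T.~Marquis, \textit{Stable reflection length in Coxeter groups}, arXiv:2504.00229.
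\bibitem{gromov} M.~Gromov, \textit{Hyperbolic groups}, Essays in group theory, Springer, 1987, 75--263.
\bibitem{heuer} N.~Heuer, \textit{The full spectrum of scl on recursively presented groups}, arXiv:1909.01309.
\bibitem{hm} M.~Hochman and T.~Meyerovitch, \textit{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. \textbf{171} (2010), 2011--2038.
\bibitem{hullosin} M.~Hull and D.~Osin, \textit{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.
\bibitem{ivanov} S.~V. Ivanov, \textit{The bounded and precise word problems for presentations of groups}, arXiv:1606.08036.
\bibitem{jaspars} H.~Jaspars, \textit{The stable conjugation-invariant word norm is rational in free groups}, arXiv:2304.03618.
\bibitem{kedralibman} J.~K\k{e}dra and A.~Libman, \textit{Directional asymptotic cones of groups equipped with bi-invariant metrics}, arXiv:2207.12704.
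\bibitem{ls} R.~C. Lyndon and P.~E. Schupp, \textit{Combinatorial group theory}, Springer, 1977.
\bibitem{mo} A.~Minasyan and D.~Osin, \textit{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.
\bibitem{olshanskii} A.~Yu. Olshanskii, \textit{SQ-universality of hyperbolic groups}, Sb. Math. \textbf{186} (1995), 1199--1211.
\bibitem{osin} D.~Osin, \textit{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.
\bibitem{post} E.~L. Post, \textit{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic \textbf{12} (1947), 1--11.
\bibitem{remmers} J.~H. Remmers, \textit{On the geometry of semigroup presentations}, Adv. Math. \textbf{36} (1980), 283--296.
\bibitem{riley} T.~R. Riley, \textit{Filling functions}, arXiv:math/0603059.
\bibitem{sbr} M.~V. Sapir, J.-C. Birget and E.~Rips, \textit{Isoperimetric and isodiametric functions of groups}, Ann. of Math. \textbf{156} (2002), 345--466.
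\bibitem{zhuang} D.~Zhuang, \textit{Irrational stable commutator length in finitely presented groups}, J. Mod. Dyn. \textbf{2} (2008), 499--507.
\end{thebibliography}

\end{document}
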